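# Divided powers in the Witt ring of a scheme: the sharp dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Totaro expressed the divided powers on the fundamental ideal of the 2-local Witt ring of a field in terms of exterior powers and tangent numbers. We prove that his theorem holds for every Noetherian scheme of dimension at most 3 with an ample line bundle. The scheme may be singular or nonreduced, and 2 need not be invertible. The bound is sharp: there are smooth projective and smooth affine fourfolds whose fundamental ideal has no divided power structure at all.

## 1. Introduction

A *space* on a scheme $X$ is a vector bundle $E$ with a nondegenerate symmetric bilinear form $b$. We write $-E$ for $(E,-b)$. A *Lagrangian* is a subbundle $L=L^\perp$, and a space with a Lagrangian is *metabolic*. Let $\widehat W(X)$ be the Grothendieck ring of spaces under $\perp$ and $\otimes$. The Witt ring $W(X)$ is its quotient by the metabolic spaces [Kn]. If $S\subset E$ is an isotropic subbundle, then $[E]=[S^\perp/S]$ in $W(X)$.

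For $X$ connected, let $I(X)\subset W(X)$ be the ideal of classes of even rank. Exterior powers of spaces define a homomorphism $\lambda_t=\sum\lambda^it^i$ from $\widehat W(X)$ to $1+t\widehat W(X)[[t]]$.

### Previous results

Marshall [Ma] constructed divided powers in Witt rings of fields and in certain abstract Witt rings. Related operations over fields are studied in [GMS, Ga]. Totaro [To, Theorem 2.1] proved that, for a field $k$, the ideal $I(k)_{(2)}\subset W(k)_{(2)}$ has divided powers

$$\gamma_n(x)=\sum_{i\ge0}(-1)^{(n-i)/2}\frac{i!}{n!}\,T(n,i)\,\lambda^i(x),\qquad \frac{(\tan t)^i}{i!}=\sum_nT(n,i)\frac{t^n}{n!}.\tag{1}$$

Here $\lambda^i(x)$ is computed on a lift of $x$ of rank zero. His proof rests on diagonalizing forms.

The theorem extends formally when forms are stably diagonalizable, or when $W(X)$ injects into the Witt ring of a field. Injectivity holds for regular integral separated $\mathbf Z[1/2]$-schemes of dimension at most 3 [BW]. I know of no result beyond such cases. Zibrowius [Zi] and Fasel–Haution [FH] proved that Grothendieck–Witt rings of schemes are $\lambda$-rings when 2 is invertible, but this does not give divided powers.

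Reduction to fields already fails for smooth surfaces. On $\mathbf P^1\times\mathbf P^1$ in characteristic 2, a rank 2 bundle $E$ with trivial determinant and $c_2=1$ is a locally hyperbolic space. Its Witt class is nonzero: $\chi(E(-1,-1))$ is odd, whereas this number is even for metabolic spaces by Serre duality.

### New results

**Theorem A.** *Let $X$ be a connected Noetherian scheme of dimension at most 3 with an ample line bundle.*

1. *For $x\in I(X)$, the Witt class $\lambda^i(x)$ of $\lambda^i(\hat x)$ does not depend on the choice of a rank zero lift $\hat x\in\widehat W(X)$.*
2. *Formula (1) defines a divided power structure on $I(X)_{(2)}\subset W(X)_{(2)}$. Equivalently, $\sum_n\gamma_n(x)s^n=\sum_i\lambda^i(x)(\tanh s)^i$.*
3. *If $-1$ is a square on $X$, then $\gamma_n(x)=\sum_j\binom nj\lambda^{n-2j}(x)$.*

In part 2, $\lambda_t$ is extended to $I(X)_{(2)}$ using that $1+tW(X)_{(2)}[[t]]$ is a $\mathbf Z_{(2)}$-module. Applied to connected components, the theorem covers all commutative Noetherian rings of dimension at most 3. Totaro's theorem is the case of a field.

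**Theorem B.** *There are a smooth projective fourfold over $\mathbf Q(\sqrt{-1})$, and a smooth affine fourfold over a purely transcendental extension of that field, on which $2W=0$ but some $x\in I$ has $x^2\ne0$.*

Divided powers would force $x^2=2\gamma_2(x)=0$, so these ideals have no divided power structure. Products with affine spaces give examples in every higher dimension.

Theorem A follows from two identities, whose proofs occupy most of the paper. For a vector bundle $P$, let $\tau(P)$ be $\mathcal End(P)$ with the form $\operatorname{tr}(AB)$.

**Theorem C.** *Let $X$ be as in Theorem A. For every vector bundle $P$, every space $E$ of rank $n$, and every $i\ge0$, the following hold in $W(X)$:*

$$[\tau(P)]=\operatorname{rk}P,\tag{T}$$

$$[E\otimes\Lambda^iE]=(i+1)[\Lambda^{i+1}E]+(n-i+1)[\Lambda^{i-1}E].\tag{P}$$

Over fields, (P) is a case of a formula of Serre; see [To, Lemma 2.2]. Taken for all $i$, it is equivalent to

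$$(1-t^2)\,\lambda_t'(E)/\lambda_t(E)=[E]-nt\quad\text{in }W(X)[[t]].\tag{2}$$

We prove both identities by constructing Lagrangians outside codimension 4.

Several ideas are borrowed. The choice $\gamma_2=\lambda^2$ follows [To]. Lemma 2.1 uses Scharlau's odd-degree transfer. Lemma 2.2 is modelled on the degenerations of the diagonal in $\mathfrak g\oplus\mathfrak g$ from [DP]. Steps 1 and 2 of §3 adapt the strategy of [Zi]. Section 4 is a form of algebraic surgery, in the spirit of [Oj].

## 2. General position and the trace form

**Lemma 2.1.** *Let $X$ be Noetherian of dimension at most 3. Let $U\subset\mathbf A^N_X$ be open, with complement of codimension at least 4 in every fibre. Then $W(X)\to W(U)$ is injective.*

*Proof.* Given finitely many elements $\alpha$ of arbitrary fields, some monic $g\in\mathbf Z[t]$ of odd degree vanishes at none of them. To see this, choose an odd $e>1$ with $\alpha^e=\alpha$ for those $\alpha$ that are algebraic over a finite field. Put $g=t^e-t+c$, with $c\equiv1$ modulo all positive characteristics that occur. Each $\alpha$ of characteristic zero excludes at most one value of $c$.

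The complement $B$ of $U$ has dimension at most $N-1$. Choose such a $g_1$ with $g_1(t_1)$ nonzero at all generic points of $B$. Intersecting $B$ with $g_1(t_1)=0$ lowers its dimension. Repeating this for $t_2,\dots,t_N$ gives

$$X'=\{g_1(t_1)=\dots=g_N(t_N)=0\}\subset U.$$

For $g$ monic of odd degree $e$, let $\epsilon:\mathbf Z[t]/(g)\to\mathbf Z$ be the coefficient of $t^{e-1}$. The form $\epsilon(uv)$ is unimodular. The span of the $t^j$ with $j<(e-1)/2$ is isotropic, with reduction $\langle1\rangle$. Pushing forward spaces and composing their forms with $\epsilon$ preserves Lagrangians, so it is left inverse to pullback on Witt groups. Hence $W(X)\to W(X')$ is injective. ∎

**Lemma 2.2.** *Let $\phi:F\to P$ be a map of vector bundles of rank $r$, of corank at most 1 at every point. Then the image $C_\phi$ of*

$$\mathcal Hom(P,F)\oplus\mathcal O\to\tau(P)\perp-\tau(F),\qquad(u,c)\mapsto(\phi u+c,\ u\phi+c),$$

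*is a Lagrangian.*

*Proof.* Locally $\phi=\operatorname{diag}(1,\dots,1,f)$. In terms of matrix units, the image has the basis

$$(E_{ac},E_{ac}),\quad(E_{ar},fE_{ar}),\quad(fE_{ra},E_{ra}),\quad(E_{rr},E_{rr})\qquad(a,c<r).$$

These span an isotropic subbundle of rank $r^2$. ∎

**Proof of (T).** Let $r=\operatorname{rk}P$. Choose a line bundle $\mathcal A$ such that $P\otimes\mathcal A$ is generated by $N$ sections. Taking $r$ linear combinations of them with variable coefficients gives a map $\phi:(\mathcal A^{-1})^r\to P$ on $\mathbf A^{rN}_X$. The locus of corank at least 2 has codimension at least 4 in each fibre. By the two lemmas,

$$[\tau(P)]=[\tau((\mathcal A^{-1})^r)]=[\tau(\mathcal O^r)].$$

Reduction by the strictly upper triangular matrices shows that the last class is $r$. ∎

## 3. Theorem C implies Theorem A

Let $G$ be the image of $\widehat W(X)$ in $W(X)\times\mathbf Z$, the second coordinate being the rank. The rank zero ideal of $G$ is $I=I(X)$.

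**Step 1: exterior powers descend to $G$.** Let $N$ have a Lagrangian $P$ of rank $r$. Let $\mathrm{Fil}^a\subset\Lambda^iN$ be the image of $\Lambda^aP\otimes\Lambda^{i-a}N$. Then $(\mathrm{Fil}^a)^\perp=\mathrm{Fil}^{i-a+1}$. So $\Lambda^iN$ is metabolic for odd $i$. For $i=2a$ it reduces to $\Lambda^aP\otimes\Lambda^aP^*$, with $(-1)^a$ times the trace form.

By (T), $\lambda_t(N)=(1-t^2)^r$ in $W(X)[[t]]$. The kernel of $\widehat W(X)\to G$ consists of differences of metabolic spaces of equal rank. Thus $\lambda_t$ descends to $G$, which proves part 1.

**Step 2: $G$ is a (special) $\lambda$-ring.** Fix finitely many spaces $E_a$, of ranks $n_a$, and let $\Gamma=\prod\mathrm{GL}_{n_a}$ over $\mathbf Z$. Consider representations of $\Gamma$ on lattices, equipped with a symmetric form for which there is an orthonormal basis of weight vectors and the adjoint of $g\in\Gamma$ is $g^T$. These include the standard representations and are closed under $\perp$, $\otimes$ and $\Lambda^i$. Let $R_\Gamma$ be their Grothendieck ring.

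The bundle associated with such a representation is a space. In local frames of the $E_a$ with Gram matrices $B\in\Gamma$, its form is $\langle v,Bw\rangle$. This gives a ring homomorphism $R_\Gamma\to G$ that commutes with the $\lambda^i$ and has all the $E_a$ in its image. Characters form a $\lambda$-ring, so it suffices to show that this homomorphism factors through the character.

Suppose $N$ and $N'$ have the same character. Over $\mathbf Q$,

$$N\perp-N'=\bigoplus_\mu N_\mu\otimes q_\mu.$$

The sum is orthogonal. Here $N_\mu$ is irreducible of highest weight $\mu$, its contravariant form is normalized to be $\langle1\rangle$ on the highest weight line, and $q_\mu$ is a space over $\mathbf Q$.

Every weight space of $N\perp-N'$ is hyperbolic over $\mathbf Q$. By descending induction on $\mu$, so is every $q_\mu$. Hence there is a $\Gamma$-stable Lagrangian over $\mathbf Q$. Its intersection with the lattice is a $\Gamma$-stable Lagrangian over $\mathbf Z$, which gives a Lagrangian in the associated space on $X$. So $N$ and $N'$ have the same image in $G$.

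**Step 3: divided powers exist.** The Adams operations satisfy $\lambda_t'/\lambda_t=\sum_{m\ge1}(-t)^{m-1}\psi^m$. So (2) gives, for $x\in I$,

$$\psi^m(x)=x\quad(m\text{ odd}),\qquad\psi^m(x)=0\quad(m\text{ even}).\tag{3}$$

In any $\lambda$-ring, $\psi^2x=x^2-2\lambda^2x$ and $\lambda^2(ax)=a^2\lambda^2x+\lambda^2(a)\psi^2x$. Therefore, for $x,y\in I$ and $a\in G$,

$$2\lambda^2x=x^2,\qquad\lambda^2(x+y)=\lambda^2x+xy+\lambda^2y,\qquad\lambda^2(ax)=a^2\lambda^2x.$$

The map $\gamma_2(x/s)=\lambda^2(x)/s^2$, for $s$ odd, is thus well defined on $I_{(2)}$ and satisfies the same three identities. A self-map of an ideal in a $\mathbf Z_{(2)}$-algebra satisfying these identities is $\gamma_2$ for a unique divided power structure [BO, Appendix]. We obtain divided powers on $I_{(2)}$, both in $G_{(2)}$ and in its quotient $W(X)_{(2)}$.

**Step 4: the formula.** Let $\mathrm{Sym}=\mathbf Z[\epsilon_1,\epsilon_2,\dots]$ be the ring of symmetric functions, with power sums $p_m$. It is the free $\lambda$-ring on $\epsilon_1$. For $m$ odd, put $\theta_{r,m}=(\lambda^2)^{\circ r}(p_m)$. Modulo decomposables,

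$$\theta_{r,m}\equiv\pm2^{-r}p_{2^rm}\equiv\pm m\,\epsilon_{2^rm}.$$

So the $\theta_{r,m}$ generate $\mathrm{Sym}_{(2)}$ as a $\mathbf Z_{(2)}$-algebra.

Define a ring homomorphism $\chi:\mathrm{Sym}\otimes\mathbf Q\to\mathbf Q[\xi]$ by sending $p_m$ to $\xi$ for odd $m$ and to $0$ for even $m$. If $f$ has no constant term, then $\chi(\psi^2f)=0$, so $\chi(\lambda^2f)=\chi(f)^2/2$. Thus $\chi(\theta_{r,m})=\gamma_2^{\circ r}(\xi)$, and $\chi$ maps $\mathrm{Sym}_{(2)}$ into $D=\bigoplus_n\mathbf Z_{(2)}\,\xi^n/n!$.

For $x\in I$, compose $\chi$ with the divided power homomorphism $D\to G_{(2)}$ sending $\xi$ to $x$. By (3), the composite agrees with evaluation at $x$ on every $\theta_{r,m}$. It therefore sends $\epsilon_i$ to $\lambda^i(x)$.

Newton's formula gives $\sum\chi(\epsilon_i)t^i=\exp(\xi\operatorname{artanh}t)$. The series $\operatorname{artanh}t=\sum_{m\text{ odd}}t^m/m$ has coefficients in $\mathbf Z_{(2)}$, and hence so does its inverse $\tanh$. Substituting $t=\tanh s$ and mapping to $W(X)_{(2)}$ gives

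$$\sum_i\lambda^i(x)(\tanh s)^i=\sum_n\gamma_n(x)s^n.$$

Both sides take sums to products, so this holds on all of $I_{(2)}$. Comparing coefficients gives (1).

Finally, if $-1$ is a square then $2W(X)=0$. Modulo 2 we have $s=t/(1+t^2)$ and $ds=dt/(1+t^2)$. The coefficient of $s^n$ in $t^i$ is the residue of $t^is^{-n-1}ds$, which is the coefficient of $t^{n-i}$ in $(1+t^2)^n$. This proves part 3. ∎

It remains to prove (P).

## 4. A gluing lemma

Let $Y$ be a regular integral Noetherian scheme with function field $K$. Let $V$ be a space on $Y$, and let $L\subset V_K$ be a Lagrangian. Regard $L^*$ as a constant sheaf, and define $\rho:V\to L^*$ by $\rho(v)=b(v,-)$.

For a vector bundle $P$ with a possibly degenerate symmetric form $q$, let $H(P,q)$ be $P\oplus P^*$ with the form $q(p,p')+\xi(p')+\xi'(p)$. This space is metabolic.

Let $\mathcal M\subset L^*$ be a coherent submodule containing $\rho V$. A *model* for $\mathcal M$ consists of a pair $(P,q)$, a map $\beta:P\to\mathcal M$, and a Lagrangian $C\subset V\perp H(P,q)$, such that projection gives an exact sequence

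$$0\to C\to V\oplus P\xrightarrow{(\rho,\beta)}\mathcal M\to0.$$

Models can be added orthogonally and tensored with spaces. In particular, they can be transported along isomorphisms that multiply the form by a unit. If $L\cap V$ is a subbundle, then $\rho V$ is locally free and has a model with $P=0$.

**Lemma 4.1.** *Suppose $Y$ has an ample line bundle and $\mathcal M/\rho V$ is supported in codimension at least 2. The set $U$ of points $y$ such that $\mathcal M_y$ has a model over $\mathcal O_{Y,y}$ is open, and $[V]=0$ in $W(U)$.*

*Proof.* Models spread out, so $U$ is open. Choose a vector bundle $P$ and a surjection $\beta:P\to\mathcal M$. Put $N=\ker(V\oplus P\to\mathcal M)$.

*Locally on $U$ there is a model with this $P$ and $\beta$.* Take any local model $(P_0,q_0,\beta_0,C_0)$. Write $\beta=\rho h+\beta_0g$, with $h:P\to V$ and $g:P\to P_0$. Since $\beta$ is onto, so is $C_0\oplus P\to P_0$. Hence $C=C_0\times_{P_0}P$ is a vector bundle of rank $\frac12\operatorname{rk}V+\operatorname{rk}P$, compatible with passage to fibres.

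Put $q=g^*q_0g-h^*h$, and map $C$ to $V\perp H(P,q)$ by

$$\big((v,gp,\xi),\,p\big)\longmapsto(v-hp,\ p,\ g^*\xi+h^*v).$$

Expanding the form shows that the image is isotropic. The map is injective on fibres. Indeed, an element of the kernel has $v=0$, $p=0$ and $g^*\xi=0$. By isotropy, $\xi$ also kills the image of $C_0\to P_0$, so $\xi=0$. Thus $C$ is a Lagrangian, and it projects isomorphically onto $N$.

*These models glue.* Two of them are graphs of maps $\sigma,\sigma':N\to P^*$, for forms $q,q'$. For $(l,0)$ and $(v,p)$ in $N$, isotropy gives

$$\sigma(l,0)(p)=-b(l,v)=\sigma'(l,0)(p).$$

The cokernel of $N\to P$ is $\mathcal M/\rho V$, which is supported in codimension at least 2. So $\sigma'-\sigma$ factors through the image of $N\to P$, and by normality it extends uniquely to a map $a:P\to P^*$. Isotropy now gives $q'=q-a-a^*$.

Thus $(p,\xi)\mapsto(p,\xi+ap)$ is an isometry $H(P,q)\to H(P,q')$ that carries one model to the other. By uniqueness of $a$, these isometries satisfy the cocycle condition. The spaces $H(P,q)$ glue to a space $H$ on $U$ with Lagrangian $P^*$, and the $C$ glue to a Lagrangian of $V\perp H$. ∎

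## 5. The Lagrangian of a flag

For a space $E$ of rank $n$ and $0\le i\le n$, put

$$V_i(E)=(E\otimes\Lambda^iE)\ \perp\ \bigoplus_{k=0}^{i}(-\Lambda^{i+1}E)\,w_k\ \perp\ \bigoplus_{l=0}^{n-i}(-\Lambda^{i-1}E)\,z_l.$$

The symbols $w_k$ and $z_l$ label orthogonal copies. Identity (P) says that $[V_i(E)]=0$; it is trivial for $i>n$. With $\iota_v$ denoting contraction by $b(v,-)$, write

$$[v\otimes\omega]_{k,l}=v\otimes\omega+(v\wedge\omega)w_k+(\iota_v\omega)z_l.$$

In this section $E$ is a space over a regular local ring $R$ with fraction field $K$. We fix a complete flag $F_\bullet$ in $E_K$ whose members are all nondegenerate. Let $e_1,\dots,e_n$ be an orthogonal basis of $E_K$ adapted to the flag.

Define $L_i(E)\subset V_i(E)_K$ as the span of the vectors

$$[e_j\otimes e_J]_{k,l},\qquad |J|=i,\quad k=\#\{a\in J:a<j\},\quad l=\#\{a\notin J:a<j\}.\tag{4}$$

Each has exactly one nonzero term besides $e_j\otimes e_J$, and that term determines $(j,J)$. These vectors are isotropic and mutually orthogonal. So $L_i(E)$ is a Lagrangian, and it projects isomorphically onto $E_K\otimes\Lambda^iE_K$. We say that $L_i$ *extends* if $L_i\cap V_i$ is a direct summand of $V_i$. Clearly $L_0$ extends.

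### 5.1 Three formal properties

**Orthogonal sums.** Suppose $E=E'\perp E''$ with $E'_K=F_m$. Then

$$V_i(E)\cong\bigoplus_{a+c=i}\Big(V_a(E')\otimes\Lambda^cE''\ \perp\ \Lambda^aE'\otimes V_c(E'')\Big),\tag{5}$$

compatibly with the Lagrangians. The maps are given by wedge product. On $\Lambda^aE'\otimes V_c(E'')$ we also replace $w_k$ by $(-1)^aw_{k+a}$ and $z_l$ by $(-1)^az_{l+m-a}$. Compatibility is immediate from (4).

**Duality.** Choose a generator $\nu$ of $\Lambda^nE$ and put $*(v_1\wedge\dots\wedge v_i)=\iota_{v_1}\cdots\iota_{v_i}\nu$. This multiplies forms by the unit $b(\nu,\nu)$ and interchanges $v\wedge$ with $\iota_v$. Interchanging also the letters $w$ and $z$, we get a similarity $*:V_i\to V_{n-i}$ that sends $[v\otimes\omega]_{k,l}$ to $[v\otimes*\omega]_{l,k}$. It carries $L_i$ to $L_{n-i}$.

**The case $i=1$.** Let $\sigma$ be the switch on $E\otimes E$, and let $\pi:E\otimes E\to\Lambda^2E$ be the product. Then $\pi^*\pi=1-\sigma$, $\pi\pi^*=2$ and $\sigma\pi^*=-\pi^*$. Identify $v\otimes v'$ with the endomorphism $b(v',-)v$, so that the trace form becomes $b(-,\sigma-)$. These relations show that

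$$u+\alpha_0w_0+\alpha_1w_1+\textstyle\sum c_lz_l\ \longmapsto\ \big(u-\pi^*\alpha_1,\ (c_l),\ \pi u-\alpha_1,\ \alpha_0\big)$$

is an isometry

$$V_1(E)\cong\Sigma\perp\Lambda^2E\perp-\Lambda^2E,\qquad\Sigma=\tau(E)\perp\langle-1\rangle^n.\tag{6}$$

Write $A=u-\pi^*\alpha_1$, and regard it as an endomorphism-valued linear function on $L_1$. On the vector (4) above $e_j\otimes e_a$, its value is $e_{\min(j,a)}\otimes e_{\max(j,a)}$. Evaluating the other components as well, we see that $L_1$ is the sum of the diagonal in $\Lambda^2E_K\perp-\Lambda^2E_K$ and

$$L'=\{(A,\operatorname{diag}A):A\text{ preserves }F_\bullet\}\subset\Sigma_K.$$

Here $\operatorname{diag}A$ lists the eigenvalues of $A$ on the lines $F_j/F_{j-1}$.

Call the flag *integral* if every $F_j\cap E$ is a direct summand of $E$. For integral flags, $L_1$ therefore extends. By duality, so does $L_{n-1}$.

### 5.2 Tame flags

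Consider any complete flag in a space over a field. Its nondegenerate members split the space into orthogonal *blocks*. Each block inherits a flag whose proper nonzero members are all degenerate.

In a block of dimension 4, the Gram matrix $(a_{jk})$ of an adapted basis satisfies $a_{11}=a_{12}=a_{13}a_{22}=0$. Call the flag *tame* if every block has dimension at most 4, and no block of dimension 4 has $a_{13}=a_{22}=0$.

**Proposition 5.1.** *If $F_\bullet$ is integral and its reduction over the residue field is tame, then every $L_i$ extends.*

*Proof.* By (5), we may assume that there is one block. The cases $i\in\{0,1,n-1,n\}$ are settled, which leaves $n=4$, $i=2$. We write $F_j$ also for $F_j\cap E$.

By (4), $L_2$ contains $[u]_{k,l}$ for every $u$ in the following modules.

| $(k,l)$ | module | $(k,l)$ | module |
|---|---|---|---|
| $(0,0)$ | $F_1\otimes\Lambda^2E$ | $(2,2)$ | $F_3^\perp\otimes\Lambda^2E$ |
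| $(0,1)$ | $F_2\otimes\Lambda^2F_1^\perp$ | $(2,1)$ | $F_2^\perp\otimes\Lambda^2F_3$ |
| $(1,0)$ | $F_2\otimes(F_1\wedge E)$ | $(1,2)$ | $F_2^\perp\otimes(F_3^\perp\wedge E)$ |
| $(0,2)$ | $E\otimes\Lambda^2F_2^\perp$ | $(2,0)$ | $E\otimes\Lambda^2F_2$ |

Let $v_j$ and $v_j^\vee$ be dual bases of $E$. For $\theta\in\Lambda^3E$ and $v\in E$, the space $L_2$ also contains

$$\sum_jv_j\otimes\iota_{v_j^\vee}\theta+\theta(w_0+w_1+w_2),\qquad\sum_jv_j\otimes(v_j^\vee\wedge v)+v(z_0+z_1+z_2).\tag{7}$$

To check this, note that these expressions are independent of the basis, and use the $e_j$.

Let $S$ be the span of the reductions of all these elements over the residue field. As $\dim L_2=24$, it suffices to prove $\dim S\ge24$. We show that the projection $S\to E\otimes\Lambda^2E$ has rank at least 18 and kernel of dimension at least 6. We work over the residue field and omit wedge signs.

*Case 1: $a_{13}=0$ and $a_{22}\neq0$.* There is a basis $x,p,q,y$ with

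$$F_1=F_3^\perp=\langle x\rangle,\qquad F_2=\langle x,p\rangle,\qquad F_2^\perp=\langle x,q\rangle.$$

Here $p$ and $q$ are orthogonal and anisotropic, $x$ and $y$ are orthogonal to both, and $b(x,y)=1$.

By the table, the image contains

$$x\otimes\Lambda^2E,\qquad\langle p,q\rangle\otimes\langle xp,xq,pq,xy\rangle,\qquad y\otimes\langle xp,xq\rangle,$$

of total dimension $6+8+2=16$. The elements (7) with $\theta=pqy$ and $v=y$ add two dimensions, since their components in $y\otimes\Lambda^2E$ are $y\otimes pq$ and $y\otimes xy$.

For the kernel, take $[x\otimes\omega]_{0,0}-[x\otimes\omega]_{2,2}$ for $\omega=xy,pq,yp,yq$, and $[p\otimes\omega]_{0,1}-[p\otimes\omega]_{1,0}$ for $\omega=xp,xq$. Up to nonzero scalars, these are the six independent vectors

$$x(z_0-z_2),\qquad xpq(w_0-w_2),\qquad xyp(w_0-w_2)+p(z_0-z_2),$$
$$xyq(w_0-w_2)+q(z_0-z_2),\qquad x(z_0-z_1),\qquad xpq(w_0-w_1).$$

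*Case 2: $a_{22}=0$ and $a_{13}\ne0$.* Now $F_2=F_2^\perp=\langle x_1,x_2\rangle$, with $F_1=\langle x_1\rangle$ and $F_3^\perp=\langle x_2\rangle$. Choose $y_1,y_2$ with $b(x_a,y_c)=\delta_{ac}$.

The image contains $F_2\otimes\Lambda^2E+E\otimes x_1x_2$, of dimension 14. Modulo this subspace, the elements (7) with $\theta=x_ay_1y_2$ and $v=y_a$ give four independent vectors:

$$y_2\otimes x_ay_1-y_1\otimes x_ay_2,\qquad y_1\otimes x_1y_a+y_2\otimes x_2y_a\qquad(a=1,2).$$

For the kernel, put $\theta_a=x_1x_2y_a$ and subtract two lifts of each of the following tensors.

| tensor | lifts | difference, up to sign |
|---|---|---|
| $x_2\otimes x_2y_2$ | $(0,1),(2,2)$ | $x_2(z_1-z_2)$ |
| $x_2\otimes x_1y_1$ | $(1,0),(2,2)$ | $\theta_1(w_1-w_2)$ |
| $x_1\otimes x_1y_1$ | $(2,1),(0,0)$ | $x_1(z_0-z_1)$ |
| $x_1\otimes x_2y_2$ | $(1,2),(0,0)$ | $\theta_2(w_0-w_1)$ |
| $y_1\otimes x_1x_2$ | $(0,2),(2,0)$ | $\theta_1(w_0-w_2)-x_2(z_0-z_2)$ |
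| $y_2\otimes x_1x_2$ | $(0,2),(2,0)$ | $\theta_2(w_0-w_2)+x_1(z_0-z_2)$ |

These six vectors are independent in every characteristic. ∎

## 6. Degenerate flags and the proof of (P)

Generic sections of a bundle define an integral flag only outside codimension 2. We now construct models along the remaining locus.

### 6.1 A local model

Keep the notation of §5. Suppose the flag is spanned by $s_1,\dots,s_{n-1}\in E$. Let $Z\subset\operatorname{Spec}R$ be the locus where these vectors are dependent, and assume that $Z$ is nonempty of codimension 2.

**Lemma 6.1.** *Let $t\in E$ be such that $\phi=(s_1,\dots,s_{n-1},t):R^n\to E$ has corank 1 at the closed point. Then $\phi$ is invertible over $K$. Let $M(t)\subset L_1^*$ be generated by $\rho V_1$ and the entries of $\phi^{-1}A\phi$. Then $M(t)$ has a model. Off $Z$, it is locally free and equal to $\rho V_1$.*

*Proof.* If $\det\phi=0$, the image of $\phi$ would be a direct summand of rank $n-1$, and $Z$ would be cut out by one equation. So $\det\phi\ne0$.

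By (6), it suffices to treat $L'\subset\Sigma_K$. Let $P$ be the module of strictly lower triangular matrices. Then

$$\tau(E)\perp-\tau(R^n)=\Sigma\perp H(P,0).$$

Define $\beta:P\to L'^*$ by $\beta(p)=-\operatorname{tr}(p\,\phi^{-1}A\phi)$. The image of $(\rho,\beta)$ is the required module.

Over $K$, the Lagrangian $C_\phi$ of Lemma 2.2 is the graph of conjugation by $\phi$. So it injects into $\Sigma\oplus P$, and by isotropy it is killed by $(\rho,\beta)$. Let $M'$ be the cokernel of $C_\phi\to\Sigma\oplus P$.

Off $Z$, the first $n-1$ columns of $u\phi$ can be prescribed arbitrarily, so $C_\phi\to P$ is onto. A vector in a fibre of $C_\phi$ that lies in $P^*$ is then orthogonal to $P$, hence zero. So off $Z$, the module $M'$ is locally free and generated by $\Sigma$.

Since $M'$ has projective dimension at most 1, its associated primes have height at most 1. It is therefore torsion-free. Its rank is $\binom{n+1}2=\dim L'$, so the generically surjective map $M'\to L'^*$ is injective. Thus $C_\phi$ gives a model. ∎

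### 6.2 The generic degeneration

Suppose in addition that $(R,\mathfrak m)$ has dimension 2 and that $E=E'\perp E''$, as follows. The Gram–Schmidt process turns $s_1,\dots,s_{n-2}$ into an orthogonal $R$-basis of $E'$, and the coordinates of the projection $s\in E''$ of $s_{n-1}$ generate $\mathfrak m$.

On $L_1(E'')$, let $c$ be the second diagonal entry of $A$. For $t\in E''$, define $f_t\in L_1(E'')^*$ by

$$(A-c)t=f_t\,s.$$

Then $f_t$ is linear in $t$, and $\mathfrak mf_t\subset\rho V_1(E'')$. So $\rho V_1(E'')+Rf_t$ depends only on the span of $t$ modulo $\mathfrak m$.

We need two facts. First, let $t\in E$ be as in Lemma 6.1, with projection $t''\in E''$. In terms of (5),

$$M(t)=\rho V_1(E)+R\,(1\otimes f_{t''}).\tag{8}$$

Indeed, we may multiply $\phi$ on the right by a unipotent upper triangular matrix over $R$, and so assume that $\phi$ is block diagonal with last block $(s,t'')$. Every entry of $\phi^{-1}A\phi$ then lies in $\rho V_1$, except the $(n-1,n)$ entry, which is $1\otimes f_{t''}$.

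Second, for the duality on $E''$,

$$f_t\circ *=-f_{*t}.\tag{9}$$

To see this, identify $L_1(E'')$ with $E''_K\otimes E''_K$. The values of $A$ found in §5.1 give

$$f_t(s\otimes v)=b(v,t),\qquad f_t(*s\otimes v)=b(*v,t).$$

Formula (9) follows because $*$ is skew-adjoint on $E''$.

### 6.3 Good configurations

Let $s_1,\dots,s_n$ be vectors in a space of dimension $n$ over a field. Let $d_j$ be the Gram determinant of $s_1,\dots,s_j$. Put $F=\langle s_1,\dots,s_{n-1}\rangle$ and $F^+=\langle s_1,\dots,s_n\rangle$. Call the configuration *good* if one of the following holds.

* **(I)** $\dim F=n-1$, and the resulting flag is tame.
* **(II)** $\dim F=n-2$, $\dim F^+=n-1$, at most one of $d_1,\dots,d_{n-2}$ vanishes, and $F\cap(F^+)^\perp=0$.

**Lemma 6.2.** *For odd $n\ge5$, the configurations that are not good have codimension at least 4.*

*Proof.* Work over an algebraically closed field. A space of odd dimension is not alternating, so it is diagonalizable, even in characteristic 2. Thus all spaces of dimension $n$ are isometric. We may therefore let the form vary as well, and compute the codimension among pairs $(b,(s_j))$.

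Any $r$ of the leading principal minors of a symmetric matrix vanish together in codimension $r$. To prove this, consider the $n$-dimensional space of Hankel matrices $(x_{j+k-1})$ with $x_m=0$ for $m>n$. If $x_1=\dots=x_{j-1}=0$, the $j$th minor is $\pm x_j^j$. So the $n$ minors vanish together only at the origin of this subspace. Being homogeneous, they form a regular sequence on the space of symmetric matrices.

Now fix the vectors and vary $b$. Suppose $\dim F=n-1$. If the flag is not tame, then either four of the $d_j$ vanish, or the entries $a_{11},a_{12},a_{13},a_{22}$ of a Schur complement vanish. Both conditions have codimension 4.

The tuples with $\dim F^+\le n-2$, and those with $s_1,\dots,s_{n-3}$ dependent, have codimension 4. Discard them. The remaining tuples have $\dim F=n-2$ and $\dim F^+=n-1$, and are of two kinds.

* Those with $s_1,\dots,s_{n-2}$ independent have codimension 2. The vanishing of two $d_j$ has codimension 2 in $b$. The condition $F\cap(F^+)^\perp\ne0$ has codimension at least 2 in $b$: lines in $F$ depend on $n-3$ parameters, and orthogonality of a given line to $F^+$ imposes $n-1$ conditions.
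* Those with $s_1,\dots,s_{n-2}$ dependent have codimension 3. For a general $b$, the product $d_1\cdots d_{n-3}$ is nonzero and $F$ is nondegenerate, so (II) holds. ∎

### 6.4 Proof of (P)

Identity (2) is additive in $E$ and holds for $\langle1\rangle$. So we may assume that $n$ is odd and at least 5.

**The universal situation.** Choose a line bundle $\mathcal A$ on $X$ such that $\mathcal A$ is generated by $N'$ sections and $E\otimes\mathcal A$ by $N$ sections. These data, together with the form, are pulled back from a smooth integral quasi-projective $\mathbf Z$-scheme $Y_0$. Namely, let $Q$ be the universal rank $n$ quotient of $\mathcal O^N$ on the Grassmannian $\mathrm{Gr}$. Then $Y_0$ is the scheme of nondegenerate symmetric forms on $Q\otimes\mathcal O(-1)$ over $\mathrm{Gr}\times\mathbf P^{N'-1}$. We keep the names $E$ and $\mathcal A$ for the universal objects.

On $Y=\mathbf A^{nN}_{Y_0}$, let $s_1,\dots,s_n$ be the universal linear combinations of the $N$ sections. Rescaling them by units changes nothing below, so we trivialize $\mathcal A$ locally. Over the function field they define a flag with nondegenerate members, and hence a Lagrangian $L_i$.

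Let $Z\subset Y$ be the locus where $s_1,\dots,s_{n-1}$ are dependent. It is irreducible of codimension 2. At its generic point $\zeta$ we are in the situation of §6.2. Let $t_0\in E''$ be the projection of $s_n$, and put

$$M_\zeta=\rho V_{i,\zeta}+\Lambda^{i-1}E'\otimes f_{t_0}.$$

Let $\mathcal R\subset L_i^*$ be the reflexive hull of $\rho V_i$. Since $M_\zeta/\rho V_{i,\zeta}$ has finite length, $M_\zeta\subset\mathcal R_\zeta$. Let $\mathcal M\subset\mathcal R$ be the coherent subsheaf of sections whose germ at $\zeta$, when defined, lies in $M_\zeta$. It contains $\rho V_i$ and agrees with it in codimension at most 1.

**Claim.** *$\mathcal M_y$ has a model at every good point $y\in Y$.*

At a point of type (I), $L_i$ extends by Proposition 5.1. So $\rho V_{i,y}$ is free, equals $\mathcal M_y$, and has a model.

Let $y$ be of type (II), and put $R=\mathcal O_{Y,y}$. Let $m=n-2$ if $d_{n-2}(y)\ne0$, and $m=n-3$ otherwise. Then $E=E^1\perp E^2$, where $E^1=\langle s_1,\dots,s_m\rangle$ and $E^2$ has rank 2 or 3. Write $\bar s_j$ for the projection of $s_j$ to $E^2$. We choose a module with a model for each summand of (5).

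* The flag in $E^1$ is integral, with blocks of dimension at most 2. So every $L_a(E^1)$ extends, and we use $\rho V_a(E^1)$.
* For $c=0$ and $c=\operatorname{rk}E^2$, we use $\rho V_c(E^2)$.
* For $V_1(E^2)$, we use $M(\bar s_n)$ from Lemma 6.1.
* If $E^2$ has rank 3, there remains $V_2(E^2)$. Along $Z$, the vectors $\bar s_{n-2},\bar s_{n-1},\bar s_n$ span a subbundle of rank 2. Lift a generator of its orthogonal complement to $t\in E^2$. Since $F\cap(F^+)^\perp=0$ at $y$, the triple $(\bar s_{n-2},\bar s_{n-1},t)$ has corank 1 there. We use the transport of $M(t)$ along $*:V_1(E^2)\to V_2(E^2)$.

Tensoring and summing as in (5) gives a module $M'\subset L_i^*$ with a model. Off $Z$, it is locally free and equal to $\rho V_i$.

We check that $M'_\zeta=M_\zeta$. If $m=n-2$, this follows from (8). If $m=n-3$, write $E^2=\mathcal O_\zeta e\perp E''$ at $\zeta$. By (8), the summand involving $V_1(E^2)$ contributes $\Lambda^{i-1}E^1\otimes f_{t_0}$.

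On vectors $v\in E''$, the duality of $E^2$ is a unit times $v\mapsto e\wedge*v$, where $*$ is the duality of $E''$. By (8) and (9), the summand involving $V_2(E^2)$ therefore contributes $(\Lambda^{i-2}E^1\wedge e)\otimes f_{*t''}$. Modulo $\mathfrak m_\zeta$, the vector $t''$ spans $t_0^\perp$, so $*t''$ and $t_0$ span the same line. Since

$$\Lambda^{i-1}E'=\Lambda^{i-1}E^1\oplus(\Lambda^{i-2}E^1\wedge e),$$

we get $M'_\zeta=M_\zeta$.

Finally, the reflexive hull of $M'$ is $\mathcal R_y$, and $\mathcal R_y/M'$ is supported on $Z$. As $M'$ has projective dimension at most 1, it has depth at least 2 at primes of height at least 3. So no such prime is associated to $\mathcal R_y/M'$. The only possible associated prime is $\zeta$, and hence

$$M'=\mathcal R_y\cap M_\zeta=\mathcal M_y.$$

This proves the claim.

By Lemma 4.1, $[V_i]$ vanishes on an open set $U\subset Y$ containing all good points. By Lemma 6.2, the preimage of $U$ in $\mathbf A^{nN}_X$ has complement of codimension at least 4 in every fibre. Lemma 2.1 gives $[V_i(E)]=0$ in $W(X)$. This completes the proofs of Theorems C and A. ∎

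## 7. Proof of Theorem B

### An invariant

Let $X$ be a smooth projective fourfold over a field $k$ of characteristic zero, with a line bundle $\Theta$ and an isomorphism $\Theta^2\cong\omega_X$. For a space $E$, Serre duality gives a nondegenerate symmetric form on $H^2(X,E\otimes\Theta)$.

If $P\subset E$ is a Lagrangian, the exact sequence

$$H^2(P\otimes\Theta)\to H^2(E\otimes\Theta)\to H^2(P^*\otimes\Theta)=H^2(P\otimes\Theta)^*$$

shows that the image of the first map is a Lagrangian. So we obtain a $W(k)$-linear map $\int:W(X)\to W(k)$, compatible with field extensions.

### The projective example

Let $k=\mathbf Q(\sqrt{-1})$. Let $B$ be the central simple algebra of degree 4 with generators $u,v$ and relations

$$u^4=2,\qquad v^4=5,\qquad vu=\sqrt{-1}\,uv.$$

Let $X$ be the twist of $\mathrm{Gr}(2,4)$ by the $\mathrm{PGL}_4$-torsor of $B$.

Let $S$ and $Q$ be the tautological subbundle and quotient bundle on $\mathrm{Gr}(2,4)$. The line bundle $\Theta=\det S\otimes(\det Q)^{-1}$ is $\mathrm{PGL}_4$-equivariant and has square $\omega$. The rank 3 space $N=\mathfrak{sl}(S)$, with its trace form, is also equivariant. So both descend to $X$.

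Put $x=[N]+1\in I(X)$. Since $-1$ is a square, $2W(X)=0$ and $x^2=[N\otimes N]+1$. On the Grassmannian,

$$N\otimes N=\bigoplus_{j=0}^2\operatorname{Sym}^{2j}S\otimes(\det S)^{-j}.$$

After tensoring with $\Theta$, the $j$th summand has highest weight $(-1,-1,1+j,1-j)$, with the weights of $Q$ listed first. Adding $(3,2,1,0)$ gives $(2,1,2+j,1-j)$. Bott's theorem [Bo] now shows:

* for $j=0$ all cohomology vanishes, so in particular $\int1=0$;
* for $j=1$, $H^2$ is the trivial representation;
* for $j=2$, $H^2$ has highest weight $(1,0,0,-1)$, so it is the adjoint representation.

The Serre pairing is invariant and nondegenerate. By Schur's lemma and twisting,

$$\int x^2=\langle c\rangle+\langle c'\rangle[B^0]$$

for some $c,c'\in k^\times$. Here $B^0$ is the space of elements of reduced trace zero, with the form $\operatorname{Trd}(yz)$.

In the basis $u^rv^s$ of $B^0$, the vectors pair off into hyperbolic planes, except for $u^2$, $v^2$ and $u^2v^2$. Hence $[B^0]=\langle2,5,10\rangle$. This form is anisotropic over $\mathbf Q_5$, and so over $k\subset\mathbf Q_5$.

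A hyperbolic form of dimension 4 has no anisotropic subform of dimension 3. Therefore $\int x^2\ne0$, and so $x^2\neq0$.

### The affine example

Let $f_0,\dots,f_m$ be a basis of sections of a very ample line bundle on $X$, and put $K=k(t_0,\dots,t_m)$. The divisor

$$D=\Big\{\sum_jt_jf_j^2=0\Big\}\subset X_K$$

is smooth by Bertini's theorem, and its normal bundle is a square. Its complement $U$ is a smooth affine fourfold.

The Pfister form $\pi=\bigotimes_j\langle1,t_j\rangle$ contains $\langle t_0,\dots,t_m\rangle$. So it is isotropic, hence hyperbolic, over every residue field of $D$.

We use three standard results on derived Witt groups.

* By localization [Ba], the kernel of $W(X_K)\to W(U)$ is the image of $W^0_D(X_K)$.
* By dévissage [Gi] and periodicity, $W^0_D(X_K)\cong W^{-1}(D)\cong W^3(D)$.
* For the regular threefold $D$, the group $W^3(D)$ is the top cohomology of the Gersten–Witt complex [BW]. It is thus a quotient of the sum of the Witt groups of the residue fields of closed points.

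All these maps commute with scaling forms by $K^\times$, so they are $W(K)$-linear. Hence $\pi$ annihilates the kernel of $W(X_K)\to W(U)$.

If $x^2$ vanished on $U$, we would get $\pi\cdot\int x^2=0$ in $W(K)$. Taking second residues successively at $t_m=0,\dots,t_0=0$ would give $\int x^2=0$ in $W(k)$, a contradiction. So $x^2\ne0$ in $W(U)$, while $2W(U)=0$. ∎
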